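\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{\mathbb{H}om}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{A short route to the Brown--Capraro groups of II$_1$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brown and Capraro on the Grothendieck group of homomorphisms between two II$_1$-factors. When the target is an ultrapower of a McDuff factor, the vector space structure comes from a normal form for homomorphisms, and the norm is a $1$-norm distance between unitary orbits. An example shows that two points of the original statement, concerning completeness and the quotient topology, cannot be taken literally.
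\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Write $R$ for the hyperfinite II$_1$-factor and fix a free ultrafilter $\omega$ on $\mathbb N$. Given II$_1$-factors $N$ and $M$, let $\Hom(N,M)$ be the space of unitary conjugacy classes of unital $*$-homomorphisms $N\to M$. Brown \cite{Br} defined convex combinations on $\Hom(N,R^\omega)$ for separable $N$, and Capraro and Fritz \cite{Ca-Fr} proved that any space satisfying his axioms is a closed convex subset of a Banach space. Following a suggestion of Farah, Brown and Capraro \cite{Br-Ca} then found a concrete ambient space, built from the following objects.

\begin{definition}
Let $\M=B(H)\vt M$, where $H=\ell^2(\mathbb N)$. Fix a rank one projection $e\in B(H)$ and normalize the trace of $\M$ by $\Tr(e)=1$. Let $M^\infty$ be the algebraic ideal of $\M$ generated by its finite projections. Then $S=\Hom(N,M^\infty)$ is the set of classes of $*$-homomorphisms $\pi\colon N\to M^\infty$ under conjugation by unitaries of $\M$. The \emph{mass} of $x=[\pi]$ is $|x|=|\pi|=\Tr\pi(1)$.
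\end{definition}

Both $S$ and $\Hom(N,M)$ carry the quotient of the topology of pointwise $2$-norm convergence.\footnote{In \cite{Br-Ca} the topology is described both by $2$-norms (Remark 6) and by $\sigma$-weak convergence. The descriptions agree if masses are required to converge, and so on $\Hom(N,M)$. Without that requirement a summand can be pushed off to infinity. Then $x$ lies in the closure of $x+y$, and the quotient topology on the Grothendieck group is indiscrete.} Direct sum makes $S$ an abelian monoid.

\begin{definition}\label{def:G}
Let $\G=\G(N,M)$ be the Grothendieck group of $S$, with the finest group topology for which the difference map $S\times S\to\G$ is continuous.
\end{definition}

In \cite{Br-Ca}, scalar multiplication on $\G$ is defined through ``standard isomorphisms'' onto corners. It is shown to be independent of choices and extended in stages from $[0,1]$ to $\mathbb R$, and the norm is taken from \cite{Ca-Fr}. Chirvasitu \cite{Ch} later showed, by proving that $S$ is Dedekind complete, that such a scalar multiplication is unique when it exists. Atkinson \cite{At} replaced corners by tensor products in the convex structure for McDuff targets, again obtaining a Banach space from \cite{Ca-Fr}.

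Our proof uses no standard isomorphisms, order theory or axioms of convexity. Section 2 treats arbitrary factors. In Section 3 we fix one trace-scaling group of automorphisms and write each homomorphism as $p\sigma$, where the group fixes $\sigma$ and moves only the projection $p$. Distributivity then reduces to additivity of the trace. This normal form is a version of the identity $[\pi]=[1\otimes\pi]$ of \cite[Lemma 3.2.3]{Br}, which is also central to \cite{Br-Ca} and \cite{At}. Finally, we measure distances in the $1$-norm. The metric is then homogeneous, and an observation of Fritz recorded in \cite[Section 2]{MP} turns it into a norm. We prove both borrowed steps.

Here is the result; compare \cite[Theorems 3 and 20]{Br-Ca}.

\begin{theorem}\label{main}
Let $N$ and $M$ be II$_1$-factors.
\begin{enumerate}
\item $\Hom(N,M^\infty)$ is a topological monoid with cancellation and $\G(N,M)$ is a topological group. The groups $\Out(N)$ and $\Out(\M)$ act canonically on both by additive homeomorphisms.
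\end{enumerate}
Assume further that $N$ is separable and $M=X^\omega$, where $X$ is a McDuff factor.
\begin{enumerate}
\setcounter{enumi}{1}
\item The fundamental group $\mathcal F(M)$ is $\mathbb R_+$, and there is a homomorphism $\delta\colon\mathbb R_+\to\Aut(\M)$, hence into $\Out(\M)$, with $\Tr\circ\,\delta_t=t\Tr$. The resulting action on $\G(N,M)$ extends to a real vector space structure.
\item There is a norm on $\G(N,M)$ which induces the topologies of $\Hom(N,M^\infty)$ and $\Hom(N,M)$. In the Banach space obtained by completion, these are a closed convex cone and a closed bounded convex set, respectively.
\item $\G(N,M)$ is itself a Banach space under $\|g\|_b=\inf\{|x|+|y|: g=x-y,\ x,y\in S\}$, and $\Out(N)$ and $\Out(\M)$ act on it by bounded linear maps.
\end{enumerate}
\end{theorem}

This differs from a literal reading of \cite{Br-Ca} in two places, and the Appendix proves that both changes are necessary. First, \cite{Br-Ca} gives $\G$ the quotient topology from $S\times S$. That agrees with Definition \ref{def:G} whenever it is a group topology, but it need not be one. Second, the Banach space in (3) is a completion, as it is in \cite{Ca-Fr}. In general no complete norm on $\G$ induces the topology of $\Hom(N,M)$, and whenever some complete norm does, so does $\|\cdot\|_b$. The proof of Theorem \ref{main} does not use the Appendix.

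\section{Building the group $\G(N,M)$}

A partial isometry between finite projections of $\M$ extends to a unitary. Hence $[\pi]=[\rho]$ if and only if $\rho=v\pi(\cdot)v^*$ for some $v\in\M$ with $v^*v=\pi(1)$. Fix isometries $s_1,s_2\in B(H)$ with orthogonal ranges and put
$$
[\pi]+[\rho]=[s_1\pi(\cdot)s_1^*+s_2\rho(\cdot)s_2^*].
$$
Partial isometries with orthogonal supports and orthogonal ranges can be added. So this operation is well defined, and it gives $[\pi+\rho]$ whenever $\pi(1)\perp\rho(1)$. In particular $S$ is an abelian monoid, and mass is additive.

The following is \cite[Proposition 9]{Br-Ca}. As there, we use finiteness of a relative commutant, but we put all three homomorphisms into it at once.

\begin{proposition}\label{cancel}
If $x+z=y+z$ in $S$, then $x=y$. Thus $S\subset\G$.
\end{proposition}

\begin{proof}
Represent $x,y,z$ by $\pi,\rho,\sigma$ with mutually orthogonal units $p,q,r$, and let $\phi=\pi+\rho+\sigma$. The von Neumann algebra $A=\phi(N)'\cap\phi(1)\M\phi(1)$ is finite and contains $p,q,r$. By hypothesis there is a partial isometry $v$ from $p+r$ to $q+r$ such that
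$$
v\phi(a)=v(\pi+\sigma)(a)=(\rho+\sigma)(a)v=\phi(a)v\qquad(a\in N).
$$
So $p+r$ and $q+r$ are equivalent in $A$, and hence so are their complements $q$ and $p$. A partial isometry in $A$ from $p$ to $q$ conjugates $\pi=p\phi$ to $\rho=q\phi$.
\end{proof}

We turn to the topology. Write $\|b\|_1=\Tr\big((b^*b)^{1/2}\big)$. Since $N$ has a unique tracial state,
\begin{equation}\label{eq:mass}
\|\pi(a)\|_1=|\pi|\,\|a\|_1\qquad(a\in N).
\end{equation}
For a finite or countable family $F$ in $N$ with $\sum_{a\in F}\|a\|<\infty$, set
$$
D_F(\pi,\rho)=\sum_{a\in F}\|\pi(a)-\rho(a)\|_1,\qquad
d_F(x,y)=\inf_{\pi\in x,\ \rho\in y}D_F(\pi,\rho).
$$
If $a$ is a contraction and $b=\pi(a)-\rho(a)$, then $\|b\|_2^2\leq2\|b\|_1$ and $\|b\|_1^2\leq(|\pi|+|\rho|)\|b\|_2^2$. Since $|\pi|=\|\pi(1)\|_2^2$, and \eqref{eq:mass} controls the tails of the sums, the $D_F$ generate the topology of pointwise $2$-norm convergence. They form a directed family and are invariant under simultaneous unitary conjugation. Therefore either representative may be prescribed in the infimum, and the $d_F$ are pseudometrics generating the topology of $S$.

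\begin{proof}[Proof of Theorem \ref{main}(1)]
The $1$-norm is additive on direct sums, so
\begin{equation}\label{eq:sub}
d_F(x+x',y+y')\leq d_F(x,y)+d_F(x',y').
\end{equation}
Thus addition on $S$ is continuous. For $\alpha\in\Aut(N)$ and $\beta\in\Aut(\M)$ put $\alpha[\pi]=[\pi\circ\alpha^{-1}]$ and $\beta[\pi]=[\beta\circ\pi]$. These actions preserve orthogonal sums. Inner automorphisms act trivially; for $\Ad u\in\Aut(N)$, use the unitary $\pi(u)+1-\pi(1)$. If $t>0$ is the scalar with $\Tr\circ\,\beta=t\Tr$, then
\begin{equation}\label{eq:scale}
d_F(\alpha x,\alpha y)=d_{\alpha^{-1}(F)}(x,y),\qquad d_F(\beta x,\beta y)=t\,d_F(x,y).
\end{equation}
So both actions are by homeomorphisms of $S$.

The supremum of all group topologies on $\G$ that make the difference map continuous is again such a topology. Hence the topology of Definition \ref{def:G} exists. Every automorphism of the topological monoid $S$ extends to an automorphism of $\G$ which permutes these topologies, and therefore preserves their supremum.
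\end{proof}

\section{The action of the fundamental group}

From now on $N$ is separable and $M=X^\omega$ with $X\cong R\vt X$. Fix a $2$-norm dense sequence $(a_k)_{k\geq1}$ in the unit ball of $N$, with $a_1=1$. We may write
$$
X=R\vt Y,\qquad Y=R\vt Z,\qquad P=B(H)\vt R,\qquad Q=B(H)\vt X=P\vt Y,
$$
where $Z$ is a II$_1$-factor. Thus $P$ and $Y^\omega$ are commuting subalgebras of $\M$. We use two classical facts.

\begin{enumerate}
\item[(A)] The hyperfinite II$_\infty$-factor $P$ has automorphisms $(\theta_t)_{t>0}$ with $\theta_s\theta_t=\theta_{st}$ and $\Tr\circ\,\theta_t=t\Tr$. One takes the dual action on the continuous core of the Araki--Woods III$_1$-factor \cite[\S\S8--9]{Ta}; this core is isomorphic to $P$ by \cite{Co}.
\item[(B)] Let $I$ be the set of bounded sequences in $Q$ which tend to $0$ $*$-strongly along $\omega$. The Ocneanu ultrapower $Q^\omega=\{b\in\ell^\infty(Q):bI+Ib\subset I\}/I$ is a von Neumann algebra, and the constant sequences form a von Neumann subalgebra isomorphic to $Q$ \cite{Oc,AH}. Automorphisms of $Q$ preserve $I$, so they act coordinatewise on $Q^\omega$.
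\end{enumerate}

Here $Q^\omega$ is just $\M$ (cf.\ \cite[Lemma 2.8]{MT}). Indeed, $X$ centralizes a faithful normal product state on $Q$, so bounded sequences in $X$ multiply $I$ into itself. They give a copy of $X^\omega$ in $Q^\omega$ which commutes with $B(H)$. As $eQe=eX$, we have $eQ^\omega e=eX^\omega$, and so $Q^\omega=B(H)\vt X^\omega$.

\begin{definition}
Let $\delta_t\in\Aut(\M)$ be the automorphism given by $\theta_t\otimes\mathrm{id}_Y$ in each coordinate.
\end{definition}

By construction $\delta$ is a homomorphism, $\delta_t$ fixes $Y^\omega$ pointwise, and $\delta_t=\theta_t$ on $P$. In particular $\Tr\delta_t(e)=t$, so $\Tr\circ\,\delta_t=t\Tr$. Since $\delta_t$ carries $e\M e\cong M$ onto a corner of trace $t$, we get $\mathcal F(M)=\mathbb R_+$.

\begin{lemma}\label{normal}
Every nonzero $x\in S$ has the form $[p\sigma]$, where $p\in P$ is a finite projection and $\sigma\colon N\to Y^\omega$ is a unital $*$-homomorphism.
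\end{lemma}

\begin{proof}
Let $t=|x|$. The class $\delta_t^{-1}x$ has mass one, so it equals $[e\pi]$ for a unital $\pi\colon N\to X^\omega$. Lift $\pi(a_k)$ to a bounded sequence $(b_{k,n})_n$ in $X=R\vt R\vt Z$. By hyperfiniteness, there is a unital full matrix subalgebra $A_n\subset R\vt R$ such that $b_{1,n},\dots,b_{n,n}$ lie within $1/n$ of $A_n\otimes Z$ in $2$-norm. Unital matrix subalgebras of the same size in a II$_1$-factor are conjugate, so some unitary $u_n\in R\vt R$ satisfies $u_nA_nu_n^*\subset1\otimes R$.

For $n\geq k$, the element $u_nb_{k,n}u_n^*$ is then within $1/n$ of its conditional expectation onto $Y$. Put $u=(u_n)\in X^\omega$. The map $\sigma=\Ad u\circ\pi$ sends each $a_k$, and hence all of $N$, into $Y^\omega$. Finally, $x=\delta_t[e\sigma]=[\theta_t(e)\sigma]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $x=[p\sigma]$ be as in the lemma. Because $P$ is a factor commuting with $\sigma(N)$, the class $[q\sigma]$, for a finite projection $q\in P$, depends only on $\Tr(q)$. Taking orthogonal projections shows that it is an additive function of $\Tr(q)$. But
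\begin{equation}\label{eq:formula}
\delta_tx=[\theta_t(p)\sigma]\qquad\text{and}\qquad\Tr\theta_t(p)=t\Tr(p).
\end{equation}
Therefore $\delta_{s+t}x=\delta_sx+\delta_tx$.

The map $t\mapsto\delta_t$ from $\mathbb R_+$ to the ring $\End(\G)$ is thus additive, multiplicative and unital. It extends by $s-t\mapsto\delta_s-\delta_t$ to a unital ring homomorphism $\mathbb R\to\End(\G)$, which is the same thing as a real vector space structure on $\G$.
\end{proof}

\begin{remark}
The group law in (A) is needed only to make $\delta$ a homomorphism into $\Aut(\M)$. By \eqref{eq:formula}, any automorphisms $\theta_t$ of $P$ scaling the trace by $t$ give the same maps on $S$. So the vector space structure, and everything below, needs only Murray and von Neumann's theorem that $\mathcal F(R)=\mathbb R_+$ in place of (A).
\end{remark}

We now write $tx$ for $\delta_tx$. Let $D=D_F$ and $d=d_F$ for the family $F=(2^{-k}a_k)_{k\geq1}$. From \eqref{eq:mass}, \eqref{eq:scale} and $a_1=1$ we get
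\begin{equation}\label{eq:d}
d(tx,ty)=t\,d(x,y),\qquad d(x,0)\leq|x|,\qquad\big||x|-|y|\big|\leq2d(x,y).
\end{equation}
The first identity is the reason for using the $1$-norm: the $2$-norm would give $\sqrt t$ in place of $t$. By \eqref{eq:mass} and density of the $a_k$, the pseudometric $d$ alone generates the topology of $S$.

The next lemma adapts familiar facts (cf.\ \cite[Theorem 3.1]{Sh} and \cite{Br}).

\begin{lemma}\label{metric}
$(S,d)$ is a complete metric space, and $[\pi]\mapsto[e\pi]$ is a homeomorphism from $\Hom(N,M)$ onto $K=\{x\in S:|x|=1\}$.
\end{lemma}

\begin{proof}
Identify $M$ with $e\M e$. Every element of $K$ has a representative with unit $e$, so the map is onto $K$. The topology of $\Hom(N,M)$ is given by
$$
d'([\pi],[\rho])=\inf_{v\in U(M)}D(\Ad v\circ\pi,\rho).
$$
Lift $\pi(a_k)$ and $\rho(a_k)$ to sequences of contractions $(b_{k,n})_n$ and $(c_{k,n})_n$. Every $v\in U(M)$ lifts to unitaries $v_n\in X$, and
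$$
D(\Ad v\circ\pi,\rho)=\lim_{n\to\omega}\sum_k2^{-k}\|v_nb_{k,n}v_n^*-c_{k,n}\|_1.
$$
Choosing $v_n$ to minimize the $n$th sum to within $1/n$, we see that the infimum is attained. So $d'$ is a metric.

We claim that $d\leq d'\leq5d$. The first inequality is clear. For the second, let $u\in U(\M)$ and $\varepsilon=D(\Ad u\circ\pi,\rho)$. Since $M$ is finite, $w=eue$ can be written as $(ww^*)^{1/2}v$ with $v\in U(M)$. Then
$$
\|v-w\|_1\leq\|e-ww^*\|_1\leq\|e-ueu^*\|_1\leq2\varepsilon .
$$
Also $w\pi(a)-\rho(a)w=e\big(u\pi(a)-\rho(a)u\big)e$. Hence $D(\Ad v\circ\pi,\rho)\leq\varepsilon+2\|v-w\|_1\leq5\varepsilon$. This proves the claim and gives the homeomorphism. If $x,y\in S$ and $d(x,y)=0$, then $|x|=|y|$ by \eqref{eq:d}. Either both are zero or we can rescale them into $K$, so $x=y$.

Given a Cauchy sequence in $S$, pass to a subsequence and choose representatives inductively so that $\sum_jD(\pi_j,\pi_{j+1})<\infty$. The masses are bounded, so \eqref{eq:mass} and density show that $(\pi_j(a))_j$ is $1$-norm Cauchy for every $a\in N$. Being bounded in operator norm, it has a $1$-norm limit $\pi(a)\in\M$. Multiplication is $1$-norm continuous on sets bounded in operator norm, so $\pi$ is a $*$-homomorphism. It has finite mass, and $D(\pi_j,\pi)\to0$.
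\end{proof}

It remains to extend $d$ to $\G$. We use R\r{a}dstr\"om's construction \cite{Ra}, together with Fritz's observation that a homogeneous subadditive metric is translation invariant (see \cite[Sections 2 and 3]{MP}).

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $x,y,z\in S$ and $n\geq1$, and put $z_j=z+jx+(n-j)y$ for $0\leq j\leq n$. The pair $(z_{j+1},z_j)$ is obtained by adding one element of $S$ to both $x+z$ and $y+z$. So \eqref{eq:sub} and \eqref{eq:d} give
$$
n\,d(x,y)=d(nx,ny)\leq2|z|+d(z_n,z_0)\leq2|z|+n\,d(x+z,y+z).
$$
Divide by $n$ and let $n\to\infty$. Together with \eqref{eq:sub}, this yields $d(x+z,y+z)=d(x,y)$.

If $x-y=x'-y'$, then $x+y'=x'+y$, and so
$$
d(x,y)=d(x+y',y+y')=d(x'+y,y'+y)=d(x',y').
$$
We may therefore define $\|x-y\|=d(x,y)$. This is a norm by \eqref{eq:sub}, \eqref{eq:d} and Lemma \ref{metric}, and it induces the given topologies on $S$ and $K\cong\Hom(N,M)$. The convex cone $S$ is complete, hence closed in the completion of $\G$. Mass is additive, positively homogeneous and continuous, so $K$ is closed and convex. By \eqref{eq:d}, $K$ lies in the unit ball.
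\end{proof}

The last assertion concerns the usual base norm of the cone $S$.

\begin{proof}[Proof of Theorem \ref{main}(4)]
The function $\|\cdot\|_b$ is a seminorm, and it dominates $\|\cdot\|$ by \eqref{eq:d}. So it is a norm. Suppose $\sum_j\|g_j\|_b<\infty$, and write $g_j=x_j-y_j$ with $\sum_j(|x_j|+|y_j|)<\infty$. Adding representatives of the $x_j$ with mutually orthogonal units gives a homomorphism of finite mass. Call its class $x$, and define $y$ likewise. Then
$$
\Big\|x-y-\sum_{j\leq n}g_j\Big\|_b\leq\sum_{j>n}(|x_j|+|y_j|)\longrightarrow0,
$$
which proves completeness. Each element of $\Out(N)$ or $\Out(\M)$ acts additively and multiplies all masses by one constant. It is therefore continuous for $\|\cdot\|_b$, and so real linear.
\end{proof}

\section*{Appendix}

We justify the comments following Theorem \ref{main}, keeping the notation of Section 3. The two norms behave like the Kantorovich--Rubinstein and total variation norms on signed measures, and the first argument is the familiar one from that setting.

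\begin{lemma}\label{equiv}
A complete norm $\|\cdot\|'$ on $\G$ which induces the topology of $K$ is equivalent to $\|\cdot\|_b$.
\end{lemma}

\begin{proof}
If $K$ is empty then $\G=0$, so fix $x\in K$. Suppose there were $y_k\in K$ with $\|y_k-x\|'\geq k$. The points $x+(y_k-x)/k$ of $K$ would converge to $x$ for $\|\cdot\|$ but not for $\|\cdot\|'$. Hence $\|\cdot\|'$ is bounded on $K$ by some $c$, which gives $\|\cdot\|'\leq c\|\cdot\|_b$. Now apply the open mapping theorem.
\end{proof}

The example uses two known results. The first is the inequality of Murray and von Neumann \cite[\S6.2]{MvN}: if $g_1,g_2$ freely generate $\mathbb F_2$, there is a constant $c$ such that
$$
\sum_{h\neq1}|\xi(h)|^2\leq c\sum_{i=1,2}\ \sum_{h}|\xi(g_i^{-1}hg_i)-\xi(h)|^2\qquad(\xi\in\ell^2(\mathbb F_2)).
$$
The second is \cite[Theorem 4.6]{AK}, which extends Ozawa's appendix to \cite{Br}: if a separable nonamenable II$_1$-factor $N$ embeds in $R^\omega$ and $M$ is an ultraproduct of II$_1$-factors, then $\Hom(N,M)$ is not separable.

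\begin{proposition}
Let $N=L(\mathbb F_2)$ and $M=(N\vt R)^\omega$. Then no complete norm on $\G(N,M)$ induces the topology of $\Hom(N,M)$, and the quotient topology from $S\times S$ is not a group topology on $\G(N,M)$.
\end{proposition}

\begin{proof}
Write $u_h$, $h\in\mathbb F_2$, for the canonical unitaries of $N$. Let $\pi\colon N\to M$ be the inclusion. Put $\lambda_k=\exp(\sqrt{-1}/k)$, and let $\pi_k$ be $\pi$ composed with the automorphism of $N$ that multiplies both $u_{g_i}$ by $\lambda_k$. (Twisting by characters also appears in the appendix to \cite{Br}.) The classes $x_k=[e\pi_k]$ converge to $x=[e\pi]$.

Suppose $v\in M$ satisfies $v\pi_k(a)=\pi(a)v$ for all $a$, so that $u_{g_i}vu_{g_i}^*=\lambda_kv$. Lift $v$ to a bounded sequence $v_n=\sum_hu_h\otimes v_n(h)$ and set $\xi_n(h)=\|v_n(h)\|_2$. Then
$$
\sum_h|\xi_n(g_i^{-1}hg_i)-\xi_n(h)|^2\leq\|u_{g_i}v_nu_{g_i}^*-\lambda_kv_n\|_2^2\longrightarrow0\qquad(n\to\omega).
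$$
The Murray--von Neumann inequality gives $v\in(1\otimes R)^\omega$. So $v$ commutes with $u_{g_i}$, and $v=0$ because $\lambda_k\neq1$.

Now let $x_k-x=[\rho]-[\sigma]$, with $\rho(1)$ and $\sigma(1)$ chosen orthogonal to $e$. Some unitary $u$ conjugates $e\pi_k+\sigma$ to $e\pi+\rho$. Its corner $eue$ intertwines $\pi_k$ with $\pi$, so it vanishes. Thus $ueu^*$ is orthogonal to $e$ and lies under $e+\rho(1)$, which forces $|\rho|\geq1$. Hence $\|x_k-x\|_b\geq1$ for all $k$, although $x_k\to x$ in $K$. Lemma \ref{equiv} gives the first assertion.

For the second we use a double sequence, as is customary for inductive limit topologies. Since $K$ is not separable, it contains a sequence $(y_k)$ whose mutual distances are bounded below by a positive constant. Put
$$
z_{n,k}=n(x_k-x)+\tfrac1ny_k,\qquad C=\{z_{n,k}:n,k\geq1\}.
$$
Mass extends additively to $\G$ and takes the value $1/n$ at $z_{n,k}$, so $0\notin C$.

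We check that the preimage of $C$ in the metrizable space $S\times S$ is closed. A convergent sequence in this preimage has bounded masses. As $\|z_{n,k}\|_b\geq n-1$, its image involves only finitely many $n$. The image also converges for $\|\cdot\|$, while for fixed $n$ the sequence $(z_{n,k})_k$ has no Cauchy subsequence. So the image takes finitely many values, and its limit lies in $C$.

Thus $\G\setminus C$ is an open neighborhood of $0$ in the quotient topology. Let $V$ be any open neighborhood of $0$ in that topology. Its preimage is a neighborhood of $(0,0)$, and $d(y_k/n,0)\leq1/n$, so there is an $n$ with $y_k/n\in V$ for all $k$. The preimage is also a neighborhood of $(nx,nx)$, so $n(x_k-x)\in V$ for large $k$. Therefore $V+V$ meets $C$, and addition is not continuous at $(0,0)$.
\end{proof}

\end{document}
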